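\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\pr}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\begin{document}
\title[Long-range lattice trees]{Finite-size scaling of critical branched polymers:
long-range lattice trees on $\bZ^d$ and the discrete torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider trees whose vertices lie in (a) the lattice $\bZ^d$, or (b) the discrete torus of
volume $V=n^d$. Give each edge $xy$ the weight $J(x-y)\asymp\|x-y\|^{-d-\alpha}$, periodized
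in case (b), and let $0<\alpha<d/4$. We prove the following without any small parameter.
(i) The total weight of the $N$-vertex trees in $\bZ^d$ that contain the origin is asymptotic
to $C\beta_c^{-N}N^{-3/2}$.
(ii) If also $\alpha<2$ and $N\sim x\sqrt V$, then the corresponding weight on the torus is
smaller by a factor that tends to $e^{-ax^2/2}$, where $a>0$.
(iii) For these $\alpha$, throughout a window of width $V^{-1/2}$ around $\beta_c$, the torus
susceptibility divided by $V^{1/4}$ converges to the scaling profile of the complete graph, and
the two-point function is asymptotically constant in $\ell^1$.
This proves the profile conjecture of Liu, Park and Slade for the susceptibility of long-range
lattice trees, in the whole range of $(d,\alpha)$ for which it was posed. The proof adapts a
decomposition that Chatterjee, Maniyar and Sen used for long-range percolation.
\end{abstract}
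\maketitle

\section{Introduction}

Lattice trees are a standard model of branched polymers. We study them with long-range edge
weights above the upper critical dimension, and show that on a torus their critical behavior is
that of the complete graph. We begin with the complete graph.

By Cayley's formula, a given vertex of the complete graph on $V$ vertices lies in
$\binom{V-1}{N-1}N^{N-2}$ subtrees with $N$ vertices. If each edge has weight $1/(eV)$ and
$N\sim x\sqrt V$, then their total weight is asymptotic to
$e(2\pi)^{-1/2}N^{-3/2}e^{-x^2/2}$. The critical window therefore has relative width
$V^{-1/2}$, and at position $\lambda$ in this window the susceptibility is asymptotic to a
constant times $V^{1/4}f(\lambda)$, where
\begin{equation}\label{eq:profile}
f(\lambda):=\int_0^\infty y^{-1/2}e^{\lambda y-y^2/2}\,dy .
\end{equation}
Liu and Slade \cite{LS-complete} identified this profile and conjectured that it also governs
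high-dimensional tori. Liu, Park and Slade \cite[Section~6]{LPS} placed the conjecture in a
general theory of finite-size scaling. Their formulation includes edge weights that decay like
$\|x\|^{-d-\alpha}$ with $\alpha<2$ and $d>4\alpha$, and it centers the window at the critical
point of $\bZ^d$.

For short-range weights, mean-field behavior was predicted above dimension eight \cite{LI}.
Hara and Slade \cite{HS90,HS92} proved it by the lace expansion, including the $N^{-3/2}$ law,
for sufficiently spread-out models with $d>8$ and for the nearest-neighbor model with $d$ large;
see also \cite{FH}. An approach to spread-out models that avoids the lace expansion is given in
\cite{DMPS}. On the torus, Liu and Slade \cite{LS-torus} showed for spread-out short-range models
that the susceptibility is of order $V^{1/4}$ at the subcritical edge of the window, and that the
two-point function has a plateau there. These bounds are up to constants and do not identify a
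profile. The account in \cite{LPS} lists no result for long-range branched polymers, and we know
of none. The analogous limit theorems for the weakly coupled $|\varphi|^4$ model are proved by
renormalization group methods in \cite{MPS,Park}.

Our starting point is an idea of Chatterjee, Maniyar and Sen \cite{CMS}, who studied long-range
percolation with non-summable kernels. They subtract a constant from the kernel, estimate the
clusters of the barely subcritical model that remains, and then restore the constant. The restored
edges are exactly mean-field, so the clusters can be treated as the ``blobs'' of \cite{BBSW}. We
make the same subtraction for trees. The part played in \cite{CMS} by the multiplicative
coalescent is taken here by Cayley's formula, which turns the enumeration into a local limit
theorem and a birthday problem for a Poisson collection of blobs.

The blobs in \cite{CMS} are controlled by a branching process. This is not available to us,
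because our kernels are summable and short edges interact strongly. We instead remove the long
edges one scale at a time and follow the moments of the blob size, in the spirit of Hutchcroft's
work on long-range percolation \cite{Hut}. Two further steps are needed for trees. The fugacity
has to change with the scale, and we choose it so that the one-point function stays fixed. The
limiting amplitudes have to be positive, and we deduce this from H\"older's inequality rather than
from a diagrammatic condition.

\subsection{Organization of the paper}
Section~\ref{sec:results} defines the model and states the results and some open problems.
Section~\ref{sec:prelim} contains notation and two basic lemmas. The results on $\bZ^d$ and on the
torus are proved in Sections~\ref{sec:lattice} and~\ref{sec:torus} respectively.

\section{The model, main results, and open problems}\label{sec:results}

\subsection{Main results: infinite lattice}
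Fix $d\ge1$ and $0<\alpha<d/4$, and write $\|x\|$ for the $\ell^\infty$ norm. Let
$J:\bZ^d\to[0,\infty)$ be an even function with $J(0)=0$ such that, for some $0<c_J\le C_J$,
\begin{equation}\label{eq:J}
c_J\|x\|^{-d-\alpha}\le J(x)\le C_J\|x\|^{-d-\alpha}\qquad\text{for }x\ne0 .
\end{equation}
A \emph{tree} in $\bZ^d$ is a finite tree whose vertex set is a subset of $\bZ^d$. Any two
distinct points may form an edge. Write $|T|$ for the number of vertices, and set
\[
w_J(T):=\prod_{xy\in E(T)}J(x-y),\qquad t_N:=\sum_{T\ni0,\ |T|=N}w_J(T),\qquad
\chi(\beta):=\sum_{N\ge1}Nt_N\beta^N .
\]
Let $\beta_c$ be the radius of convergence of $\chi$. We have $0<\beta_c<\infty$, since
$J(e_1)^{N-1}\le t_N\le N^{N-2}\|J\|_1^{N-1}/(N-1)!$. In \cite{LPS} the factor $\beta$ is attached
to edges rather than vertices, which only divides $\chi$ by $\beta$.

\medskip
\noindent\textbf{Convention about constants.} Constants depend only on $d$, $\alpha$ and $J$,
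and on the order of a moment when one is involved, unless we say otherwise. The symbols
$\lesssim$, $\asymp$ and $O(\cdot)$ refer to such constants.

\begin{thm}[Enumeration]\label{thm:Zd}
Let $0<\alpha<d/4$. There exists $u\in(0,\infty)$ such that
\[
t_N\sim(2\pi u)^{-1/2}\,\beta_c^{-N}N^{-3/2}\qquad\text{as }N\to\infty .
\]
In particular, $\chi(\beta)\sim\big(2u(1-\beta/\beta_c)\big)^{-1/2}$ as $\beta\uparrow\beta_c$.
\end{thm}

\begin{rem}
Nothing is assumed beyond \eqref{eq:J}. The theorem applies to $J(x)=|x|^{-1-\alpha}$ on $\bZ$ for
$\alpha<1/4$. For $d>8$ it applies to the nearest-neighbor kernel plus an arbitrarily small tail
with $2<\alpha<d/4$.
\end{rem}

\subsection{Main results: discrete torus}
Let $\bT_n^d=(\bZ/n\bZ)^d$ and $V=n^d$. As in \cite{LPS}, we use the periodized kernel
$J^{(n)}(x):=\sum_{y\in\bZ^d}J(x+ny)$. Define $t_N^{(n)}$ and $\chi_n(\beta)$ as above, for trees
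in $\bT_n^d$ with this kernel, and let
\[
G_{n,\beta}(x):=\sum_{T\ni0,x}\beta^{|T|}w_{J^{(n)}}(T).
\]

\begin{thm}[Enumeration on the torus]\label{thm:count}
Let $0<\alpha<\min\{2,d/4\}$. There exists $a\in(0,1]$ such that, if $n\to\infty$ and
$N/\sqrt V\to x\in(0,\infty)$, then $t^{(n)}_N/t_N\to e^{-ax^2/2}$.
\end{thm}

The ratio $t_N^{(n)}/t_N$ is the probability that a weighted random $N$-vertex tree in $\bZ^d$
projects injectively to the torus. The next result concerns the critical window. Recall $f$
from \eqref{eq:profile}.

\begin{thm}[Universal profile and plateau]\label{thm:profile}
Let $0<\alpha<\min\{2,d/4\}$ and $\lambda\in\mathbb R$. Put
$\beta=\beta_c(1+\lambda\sqrt{a/V})$ and $C_*=(2\pi u)^{-1/2}a^{-1/4}$. Then, as $n\to\infty$,
\[
\chi_n(\beta)\sim C_*f(\lambda)V^{1/4}\qquad\text{and}\qquad
\sum_{x\in\bT_n^d}\big|G_{n,\beta}(x)-C_*f(\lambda)V^{-3/4}\big|=o(V^{1/4}).
\]
\end{thm}

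The first assertion is the conjecture of \cite{LPS} for the susceptibility of long-range lattice
trees. The second shows that the plateau has the conjectured height. It is weaker than the
corresponding prediction in \cite{LPS}, which is made for each $x$ separately.

\begin{conj}
Prove the pointwise form of the plateau, and extend the results to lattice animals.
\end{conj}

\begin{conj}
Prove Theorem~\ref{thm:profile} for finite-range kernels in dimensions $d>8$. Our argument does
not apply, since no constant can be subtracted from such a kernel.
\end{conj}

\section{Notation and basic lemmas}\label{sec:prelim}

\subsection{Kernels and moments}
Let $\Gamma$ be $\bZ^d$ or $\bT_n^d$. A \emph{kernel} is an even summable function
$Q:\Gamma\to[0,\infty)$. The value $Q(0)$ counts in $\|Q\|_1$ but does not affect any tree. Define
$w_Q$ and $t_N(Q)$ as before, and put $\mu(T):=\beta^{|T|}w_Q(T)$. A \emph{shape} is a tree that
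contains $0$. For a function of one or several shapes, $\av{\cdot}$ denotes its sum against $\mu$
in each variable. For trees $A$ and $B$, let
\[
D(A,B):=\#\{x:A\cap(B+x)\ne\emptyset\}=|A-B|,
\]
where $A-B$ is the difference set of the vertex sets. Thus $D$ is symmetric and
$|A|\le D(A,B)\le|A||B|$. We associate the following quantities with the pair $(Q,\beta)$:
\begin{gather*}
M_k:=\av{|T|^k},\qquad g:=M_0,\qquad \chi:=M_1,\qquad U:=\av{D(A,B)},\\
\mathsf u:=M_2/\chi^3,\qquad \mathsf a:=U/\chi^2 .
\end{gather*}
The one-vertex tree gives $\chi\ge g\ge\beta$. Hence
\begin{equation}\label{eq:trivial}
\mathsf u\ge\chi^{-2}\qquad\text{and}\qquad \beta/\chi\le\mathsf a\le1 .
\end{equation}

A shape on the torus, together with a choice of lift for each edge, determines a shape in $\bZ^d$.
This is a bijection onto the shapes that project injectively. Therefore
\begin{equation}\label{eq:lift}
t_N(Q)\le t_N\qquad\text{whenever }Q\le J^{(n)}\text{ on }\bT_n^d\text{, or }Q\le J\text{ on }\bZ^d .
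\end{equation}

Throughout, $R$ denotes a power of two, and $R\le n/4$ on the torus. Let
$J_R(x):=J(x)\mathbf 1\{\|x\|\le R\}$, viewed as a kernel on either space, and let
$\tau_R:=\|J\|_1-\|J_R\|_1\asymp R^{-\alpha}$. Every point of the torus has a lift with norm in
$[n/2,3n/2]$. So we can fix $c_0>0$ such that $b:=c_0n^{-\alpha}$ satisfies
$J^{(n)}-J_R\ge2b/V$ for all $R\le n/4$. The analogue of the barely subcritical kernel of
\cite{CMS} is
\[
J^-:=J^{(n)}-b/V .
\]

\subsection{The tree-graph bound}
The next lemma is classical \cite{AN,BFG}. We include the short proof.

\begin{lem}\label{lem:tree}
If $\chi<\infty$, then $M_k\le(2k-3)!!\,\beta^{2-2k}\chi^{2k-1}$ for $k\ge1$. Moreover,
$\av{|T|e^{\zeta|T|}}\le2\chi$ for $0\le\zeta\le\beta^2/(4\chi^2)$.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_k\in T$. The subtree spanned by $0,x_1,\dots,x_k$ consists of $2k-1$
edge-disjoint paths, possibly of length zero. They are arranged as one of the $(2k-3)!!$ binary
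trees with $k+1$ labeled leaves. Assign each remaining branch of $T$ to a path that it touches.
This writes $T$ as an edge-disjoint union of trees $T_1,\dots,T_{2k-1}$, each containing the ends
of its path, and $\mu(T)=\beta^{2-2k}\prod_i\mu(T_i)$. Summing freely over the $T_i$ and the ends
of the paths gives the first bound. The second follows by expanding the exponential, since
$(2k-1)!!\le2^kk!$.
\end{proof}

\subsection{Joining blobs}
Let $K\ne0$ be a second kernel, and let $A_1,\dots,A_k$ be shapes of total size $N$. By Cayley's
formula for forests \cite{Moon}, there are $N^{k-2}\prod_i|A_i|$ ways to join their abstract
disjoint union into a tree with $k-1$ new edges. We call these edges \emph{links}. Choose one of
the ways uniformly, and give the links independent displacements with law $K/\|K\|_1$. This places
the shapes in $\Gamma$, up to a common translation. Let $\cD$ be the event that the placed shapes
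are pairwise disjoint. If $K$ is constant on the torus, then the placement is the same as giving
the shapes independent uniform translations.

\begin{lem}\label{lem:glue}
Suppose that $g=g(Q,\beta)<\infty$. Let the shapes be the points of a Poisson process with
intensity $N\|K\|_1\,\mu$, and let $S$ be their total size. Then
\begin{equation}\label{eq:glue}
t_N(Q+K)\,\big(\beta e^{-\|K\|_1g}\big)^N=\frac{\pr(S=N,\ \cD)}{N\|K\|_1}.
\end{equation}
Further, given $\{S=N\}\cap\cD$, the placed shapes and the links form an $N$-vertex tree whose law,
up to translation, is proportional to $w_{Q+K}$.
\end{lem}

\begin{proof}
Expanding the product in $w_{Q+K}(T)$ marks each edge of $T$ with $Q$ or $K$. Deleting the
$K$-edges leaves $k$ disjoint trees. Number them in one of $k!$ ways, select a vertex in each, and
translate the selected vertices to $0$. This produces shapes $A_1,\dots,A_k$, links, displacements
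for which $\cD$ holds, and a choice of the vertex of $T$ that lies at the origin. The
correspondence is reversible. Thus
\[
t_N(Q+K)=\sum_{k\ge1}\frac{\|K\|_1^{k-1}}{k!}\sum_{|A_1|+\dots+|A_k|=N}
N^{k-1}\prod_{i=1}^kw_Q(A_i)\ \pr(\cD\mid A_1,\dots,A_k),
\]
where the factors $|A_i|$ in Cayley's formula have canceled against the selection of vertices.
Multiplying by $N\|K\|_1\beta^Ne^{-N\|K\|_1g}$ gives \eqref{eq:glue}. The same computation with a
translation-invariant function of $T$ inserted gives the last claim.
\end{proof}

\section{Proofs: infinite lattice}\label{sec:lattice}

Sections~\ref{sec:one} and \ref{sec:all} estimate the blobs, and Section~\ref{sec:llt} contains a
local limit theorem. These estimates hold on both $\bZ^d$ and the torus. Theorem~\ref{thm:Zd} is
proved in Section~\ref{sec:proofZd}.

Fix $\theta\in(0,1)$ such that $1/\theta$ is an integer and
\begin{equation}\label{eq:theta}
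2\alpha\theta<d-4\alpha .
\end{equation}
All fugacities in the estimates below are at least $\beta_c/2$, so Lemma~\ref{lem:tree} gives
$M_k\lesssim\chi^{2k-1}$. In particular, $\mathsf u\lesssim1$.

\subsection{Removing one layer of edges}\label{sec:one}

\begin{lem}\label{lem:one}
There exists $c_2>0$ for which the following holds. Let $Q$ and $K\neq0$ be kernels and
$\beta\ge\beta_c/2$. Write $g,\chi,\mathsf u,\mathsf a$ for the values at $(Q+K,\beta)$, put
$\kappa=\|K\|_\infty$, and assume that $\kappa\chi^4\le c_2\|K\|_1$. Then there exists
$\hat\beta\ge\beta$ with $g(Q,\hat\beta)=g$. The values at $(Q,\hat\beta)$ satisfy
$\hat\chi\le2/\|K\|_1$ and
\begin{gather*}
\frac1{\hat\chi}=\frac1\chi+\|K\|_1+O(\kappa\chi^4),\qquad
\log\hat\beta=\log\beta+\|K\|_1g+O(\kappa\chi^3),\\
|\hat{\mathsf u}^\theta-\mathsf u^\theta|+|\hat{\mathsf a}^\theta-\mathsf a^\theta|
\lesssim\kappa\chi^5 .
\end{gather*}
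\end{lem}

\begin{proof}
Put $m=\|K\|_1$. In this proof, all quantities are regarded as functions of $(s,h)$ through the
pair $(Q+sK,e^h)$, where $0\le s\le1$. They are power series in $(s,e^h)$ with nonnegative
coefficients. By Lemma~\ref{lem:tree}, they are smooth near any point at which $s>0$ and
$\chi<\infty$. Note that $\partial_hM_k=M_{k+1}$.

\smallskip
\noindent\emph{Step 1: derivatives in $s$.} Differentiating in $s$ selects an edge of the tree.
Translate one end of this edge to the origin. For translation-invariant $\psi$ that does not depend
on $s$, this gives
\begin{equation}\label{eq:cut}
\partial_s\av\psi=\frac12\sum_xK(x)\sum_{\substack{A\ni0,\ B\ni x\\A\cap B=\emptyset}}
\mu(A)\mu(B)\,(|A|+|B|)\,\psi(A\oplus B),
\end{equation}
where $A\oplus B$ is the union of $A$, $B$ and the edge $0x$. Take $\psi=|T|^k$ and drop the
condition $A\cap B=\emptyset$. This adds a term $E_k$ that satisfies
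\[
0\le E_k\le\kappa\av{D(A,B)(|A|+|B|)^{k+1}}\lesssim\kappa\chi M_{k+2}.
\]
We obtain
\begin{equation}\label{eq:ds}
\begin{gathered}
\partial_sg=mg\chi-E_0,\qquad \partial_s\chi=m(gM_2+\chi^2)-E_1,\\
\partial_sM_2=m(gM_3+3\chi M_2)-E_2 .
\end{gathered}
\end{equation}

Next let $\varphi(T):=\sum_{F\ni0}\mu(F)D(T,F)$. Then $U=\av\varphi$ and
$\partial_hU=2\av{|T|\varphi(T)}$. By symmetry, $\partial_sU$ is twice the right side of
\eqref{eq:cut} with $\psi=\varphi$. We make two changes, each of which increases this expression.
First, replace $\varphi(A\oplus B)$ by $\varphi(A)+\varphi(B)$. For shapes $A,B,F$ we have
\[
\sum_x\big|(A-F)\cap(B+x-F)\big|=D(A,F)D(B,F),
\]
so the increase is at most $\kappa\av{(|A|+|B|)D(A,F)D(B,F)}$. Second, drop the condition
$A\cap B=\emptyset$. The increase is now at most $2\kappa\av{(|A|+|B|)D(A,B)D(A,F)}$. After both
changes the expression equals $2m\big(g\av{|T|\varphi(T)}+\chi U\big)$. Hence
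\begin{equation}\label{eq:dsU}
\partial_sU=mg\,\partial_hU+2m\chi U+O(\kappa W),\qquad
W:=\av{D(A,F)\,|B|\,(|A|+|B|+|F|)^2}.
\end{equation}

H\"older's inequality and Lemma~\ref{lem:tree} give
\[
W\le(U\chi)^{1-\theta}\av{|A||B||F|\,(|A|+|B|+|F|)^{2/\theta}}^{\theta}
\lesssim\mathsf a^{1-\theta}\chi^7 .
\]
In the same way, using $M_{2+j}\le M_2^{1-\theta}M_{2+j/\theta}^\theta$ for the last two bounds,
\begin{equation}\label{eq:holder}
\partial_hU\lesssim\mathsf a^{1-\theta}\chi^4,\qquad
M_3\lesssim\mathsf u^{1-\theta}\chi^5,\qquad M_4\lesssim\mathsf u^{1-\theta}\chi^7 .
\end{equation}

\smallskip
\noindent\emph{Step 2: derivatives along a level curve of $g$.} Let $s\mapsto h(s)$ be a curve on
which $g$ is constant, and use a prime for the derivative along it. By \eqref{eq:ds},
\begin{equation}\label{eq:hprime}
h'=-mg+\rho,\qquad\text{where }0\le\rho:=E_0/\chi\lesssim\kappa\chi^3 .
\end{equation}
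The terms that contain $g$ now cancel from \eqref{eq:ds} and \eqref{eq:dsU}, leaving
\begin{gather*}
\chi'=m\chi^2+\rho M_2-E_1=m\chi^2+O(\kappa\chi^6),\\
M_2'=3m\chi M_2+\rho M_3-E_2=3m\chi M_2+O(\kappa\mathsf u^{1-\theta}\chi^8),\\
U'=2m\chi U+\rho\,\partial_hU+O(\kappa W)=2m\chi U+O(\kappa\mathsf a^{1-\theta}\chi^7).
\end{gather*}
The terms that contain $m$ cancel in the ratios $\mathsf u$ and $\mathsf a$. Therefore
\begin{equation}\label{eq:flow}
(1/\chi)'=-m+O(\kappa\chi^4),\qquad
|(\mathsf u^\theta)'|+|(\mathsf a^\theta)'|\lesssim\kappa\chi^5 .
\end{equation}

\smallskip
\noindent\emph{Step 3: existence of the curve.} Since $\partial_hg=\chi>0$, the implicit function
theorem gives a level curve through $(1,\log\beta)$. Follow it as $s$ decreases. Then $h$ does not
decrease, because $g$ is monotone in both variables. If $c_2$ is small, then \eqref{eq:flow} gives
$(1/\chi)'\le-m/2$ as long as $\chi$ is at most its initial value. So $\chi$ decreases along the
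way, and $h'$ stays bounded.

Suppose the curve is defined on $(s_1,1]$. Then it has a limit at $s_1$. The exponential moment
bound in Lemma~\ref{lem:tree} holds uniformly along the curve, so all our quantities converge to
their values at the limit point, and these are finite. If $s_1>0$, the curve can be continued.
Hence it reaches $s=0$. Integrating \eqref{eq:hprime} and \eqref{eq:flow} completes the proof.
\end{proof}

\subsection{Removing all long edges}\label{sec:all}
We will apply Lemma~\ref{lem:one} to three types of kernel $Q$, each at a scale $R_*$:
\begin{itemize}
\item $Q=J$ on $\bZ^d$, at any scale $R_*$;
\item $Q=J_{2R_*}$ on $\bZ^d$ or on the torus;
\item $Q=J^-$ on the torus, at the scale $R_*\in(n/8,n/4]$.
\end{itemize}
By \eqref{eq:J} and the choice of $b$, there are constants $c_1,C_1>0$ such that in all three cases
\[
0\le Q-J_{R_*}\le C_1R_*^{-d-\alpha}\qquad\text{and}\qquad\|Q-J_{R_*}\|_1\ge c_1R_*^{-\alpha},
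\]
and also $b\ge c_1R_*^{-\alpha}$ in the third case. Call $(Q,\beta)$ \emph{admissible} at scale
$R_*$ if $Q$ is of one of these types, $\beta\ge\beta_c/2$, and
$\chi(Q,\beta)\le2(2R_*)^\alpha/c_1$.

\begin{prop}\label{prop:all}
There exists $R_0$ for which the following holds. Let $(Q,\beta)$ be admissible at scale
$R_*\ge R_0$, with values $g,\chi,\mathsf u,\mathsf a$. For every $R\in[R_0,R_*]$ there exists
$\hat\beta\ge\beta$ with $g(J_R,\hat\beta)=g$. With $m=\|Q-J_R\|_1$, the values at
$(J_R,\hat\beta)$ satisfy $\hat\chi\le2R^\alpha/c_1$ and
\begin{gather*}
\frac1{\hat\chi}=\frac1\chi+m+O(R^{3\alpha-d}),\qquad
\log\hat\beta=\log\beta+mg+O(R^{2\alpha-d}),\\
|\hat{\mathsf u}^\theta-\mathsf u^\theta|+|\hat{\mathsf a}^\theta-\mathsf a^\theta|
\lesssim R^{4\alpha-d}.
\end{gather*}
Moreover, $g\asymp1$, $\mathsf u\asymp1$ and $\mathsf a\asymp1$.
\end{prop}

\begin{proof}
Take $K=Q-J_{R_*}$. Then $\kappa\chi^4/\|K\|_1\lesssim R_*^{4\alpha-d}$, so Lemma~\ref{lem:one}
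applies if $R_0$ is large. It produces a pair with kernel $J_{R_*}$ and susceptibility at most
$2R_*^\alpha/c_1$. This pair is admissible at scale $R_*/2$, and we can iterate. At scale $r$ we have
$\kappa\chi^j\lesssim r^{(j-1)\alpha-d}$ for $j=3,4,5$. Summing these errors over the powers of two
$r\ge R$ gives the displayed estimates, with constants that do not depend on $R_0$.

Now take $R=R_0$. By \eqref{eq:trivial}, $\hat{\mathsf u}^\theta$ and $\hat{\mathsf a}^\theta$ are
at least a constant times $R_0^{-2\alpha\theta}$. By \eqref{eq:theta}, we can fix $R_0$ so large that
this is at least twice the error $O(R_0^{4\alpha-d})$. Hence $\mathsf u,\mathsf a\gtrsim1$.
Finally, $\hat\beta\le\hat\chi\le2R_0^\alpha/c_1$ and $m\ge c_1R_0^{-\alpha}$. The estimate for
$\log\hat\beta$ then gives $g\lesssim1$, while $g\ge\beta\ge\beta_c/2$.
\end{proof}

We now let $\beta\uparrow\beta_c$ on $\bZ^d$. This defines the constants $u$ and $a$ of
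Section~\ref{sec:results}.

\begin{prop}\label{prop:crit}
We have $g_c:=g(J,\beta_c)<\infty$. For every $R\ge R_0$ there exists $\beta_R\ge\beta_c$ with
$g(J_R,\beta_R)=g_c$. The values at $(J_R,\beta_R)$ on $\bZ^d$ satisfy $\chi_R\le2R^\alpha/c_1$ and
\begin{equation}\label{eq:crit}
\frac1{\chi_R}=\tau_R+O(R^{3\alpha-d}),\qquad
\log\beta_R-\tau_Rg_c=\log\beta_c+O(R^{2\alpha-d}).
\end{equation}
As $R\to\infty$, $\mathsf u_R\to u\in(0,\infty)$ and $\mathsf a_R\to a\in(0,1]$.
\end{prop}

\begin{proof}
For $\beta_c/2\le\beta<\beta_c$, the pair $(J,\beta)$ is admissible at all large scales, so
Proposition~\ref{prop:all} applies for every $R\ge R_0$. Let $\beta\uparrow\beta_c$. Then
$\chi(\beta)\to\infty$, since otherwise Lemma~\ref{lem:tree} would give convergence beyond
$\beta_c$. For fixed $R$, the fugacity $\hat\beta$ increases to a finite limit $\beta_R$, and the
moments converge by monotone convergence. This gives $g_c<\infty$ and \eqref{eq:crit}.

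It also gives $|\mathsf u_R^\theta-\mathsf u_{R'}^\theta|\lesssim R^{4\alpha-d}$ for $R'\ge R$, and
likewise for $\mathsf a$. So the limits exist. They are positive by the last claim of
Proposition~\ref{prop:all}.
\end{proof}

\subsection{A local limit theorem}\label{sec:llt}

\begin{lem}\label{lem:llt}
Fix $\eta>0$. Let $(Q,\beta)$ be admissible at some scale $R_*\ge R_0$. Let $S$ be the total size of a
Poisson process of shapes with intensity $\nu\mu$, where $\nu\ge\chi^{1+\eta}$. Then, uniformly as
$\chi\to\infty$,
\[
\sup_{j\in\bZ}\Big|\sqrt{2\pi\nu M_2}\ \pr(S=j)-\exp\Big(-\frac{(j-\nu\chi)^2}{2\nu M_2}\Big)\Big|\to0 .
\]
\end{lem}

\begin{proof}
The characteristic function of $S$ is $\Phi(\omega)=\exp\big(-\nu\av{1-e^{i\omega|T|}}\big)$. We
first bound its modulus. We have $M_2\asymp\chi^3$ by Proposition~\ref{prop:all}, and
$M_4\lesssim\chi^7$. So there is a small constant $c_3$ such that
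\begin{equation}\label{eq:quad}
\av{1-\cos(\omega|T|)}\ge\frac{\omega^2M_2}2-\frac{\omega^4M_4}{24}\ge\frac{\omega^2M_2}4
\qquad\text{for }|\omega|\le c_3/\chi^2 .
\end{equation}
This also holds at $(Q,\tilde\beta)$ for every $\tilde\beta\in[\beta_c/2,\beta]$, since these pairs
are admissible too.

Let $X_0$ be the susceptibility of $(J,\beta_c/2)$ on $\bZ^d$. By \eqref{eq:lift},
$\chi(Q,\beta_c/2)\le X_0$. Thus, for $c_3/\chi^2\le|\omega|\le c_3/X_0^2$, there exists
$\tilde\beta\in[\beta_c/2,\beta]$ with $\chi(Q,\tilde\beta)=(c_3/|\omega|)^{1/2}$. Since $\mu$
increases with the fugacity, \eqref{eq:quad} at $\tilde\beta$ yields
\[
\av{1-\cos(\omega|T|)}\gtrsim|\omega|^{1/2}\gtrsim1/\chi .
\]
For $c_3/X_0^2\le|\omega|\le\pi$, the one-vertex tree alone contributes
$\beta(1-\cos\omega)\gtrsim1$. Hence $|\Phi(\omega)|\le e^{-c\nu/\chi}$ for
$c_3/\chi^2\le|\omega|\le\pi$.

Now use Fourier inversion. The range just treated is negligible, because $\nu/\chi\ge\chi^\eta$
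implies $\sqrt{\nu M_2}\,e^{-c\nu/\chi}\to0$. In the remaining range put
$\omega=y/\sqrt{\nu M_2}$. Then $|\Phi(\omega)|\le e^{-y^2/4}$ by \eqref{eq:quad}. Also, since
$M_3\lesssim\chi^5$,
\[
\Phi(\omega)e^{-i\omega\nu\chi}=\exp\big(-y^2/2+O(|y|^3\sqrt{\chi/\nu}\,)\big).
\]
Dominated convergence completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Zd}}\label{sec:proofZd}
Fix $p$ with
\begin{equation}\label{eq:p}
2\alpha<p<d/2 .
\end{equation}
Given $N$, choose $R\asymp N^{1/p}$. Apply Lemma~\ref{lem:glue} with $Q=J_R$, $K=J-J_R$ and
$\beta=\beta_R$. Since $NR^{2\alpha-d}\to0$, \eqref{eq:crit} gives
\[
t_N\beta_c^N\sim\frac{\pr(S=N,\ \cD)}{N\tau_R}.
\]

Condition on shapes of total size $N$ and on the ends of the links. Two vertices in different shapes
are joined by a path that uses at least one link. They are therefore placed at the same point with
probability at most $\|K\|_\infty/\|K\|_1\lesssim R^{-d}$. So
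$\pr(\cD\mid S=N)=1-O(N^2R^{-d})\to1$.

It remains to estimate $\pr(S=N)$. The pair $(J_R,\beta_R)$ is admissible at scale $R/2$. We have
$\chi_R\asymp R^\alpha$ and $\nu=N\tau_R\asymp R^{p-\alpha}$, so Lemma~\ref{lem:llt} applies. By
Proposition~\ref{prop:crit},
\[
\nu M_2\sim uN\tau_R^{-2}\qquad\text{and}\qquad
\frac{|N-\nu\chi_R|}{\sqrt{\nu M_2}}\lesssim\sqrt N\,R^{3\alpha-d}\to0 .
\]
Hence $\pr(S=N)\sim\tau_R(2\pi uN)^{-1/2}$, which gives the asymptotics of $t_N$. The asymptotics
of $\chi(\beta)$ follow by summation. \qed

\section{Proofs: discrete torus}\label{sec:torus}

We assume from now on that $\alpha<\min\{2,d/4\}$ and that $n$ is large. Define $\beta^-$ by
\[
\chi(J^-,\beta^-)=1/b .
\]
By \eqref{eq:lift} we have $\beta^-\ge\beta_c/2$, so $(J^-,\beta^-)$ is admissible. Write
$g^-,\mathsf u^-,\mathsf a^-$ for its values, and put $\beta^{(n)}:=\beta^-e^{-bg^-}$.
Lemma~\ref{lem:glue}, with $K$ equal to the constant $b/V$, gives
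\begin{equation}\label{eq:torusglue}
t_N^{(n)}\big(\beta^{(n)}\big)^N=\frac{\pr(S=N,\ \cD)}{bN}.
\end{equation}
Here the shapes have intensity $bN\mu$ and receive independent uniform translations. We show in
Sections~\ref{sec:extent} and \ref{sec:center} that $\beta^{(n)}$ may be replaced by $\beta_c$.
The probability of $\cD$ is computed in Section~\ref{sec:disjoint}.

\subsection{Spatial extent of the blobs}\label{sec:extent}
Let $G_R(x):=\sum_{T\ni0,x}\mu(T)$ for the pair $(J_R,\beta_R)$ on $\bZ^d$. This function is even.

\begin{lem}\label{lem:extent}
There are powers of two $L\geq2$ and $R_1$, and a constant $\zeta_0>0$, such that
\[
\sum_xG_R(x)\cosh(\zeta_0x_i/R)\le2\chi_R\qquad
\text{for }1\le i\le d\text{ and }R\in\{R_1L^k:k\ge0\}.
\]
\end{lem}

\begin{proof}
Fix $i$, and let $Y_R(\zeta):=\sum_xG_R(x)e^{\zeta x_i}=\sum_xG_R(x)\cosh(\zeta x_i)$. We first
compare consecutive scales. Consider the level curve from the proof of Lemma~\ref{lem:one} that joins
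$(J_{2R},\beta_{2R})$ to $(J_R,\beta_R)$, so that $K=J_{2R}-J_R$. Define $Y$ along this curve by the
same formula, but using only trees with at most $N$ vertices. Then $Y$ is finite and smooth.

The edge selected by $\partial_s$ either lies on the path from $0$ to $x$ or does not. Cutting at
this edge gives
\[
\partial_sY\le Y^2\sum_xK(x)\cosh(\zeta x_i)+\|K\|_1g\,\partial_hY .
\]
The decomposition in the proof of Lemma~\ref{lem:tree}, with $k=2$, gives
$\partial_hY\lesssim Y^2\chi$. By \eqref{eq:hprime},
\[
Y'\le Y^2\Big(\sum_xK(x)\cosh(\zeta x_i)+O(\kappa\chi^4)\Big).
\]
Integrate, let $N\to\infty$, and sum over scales. For $R'>R\ge R_0$ we obtain
\begin{equation}\label{eq:Y}
\frac1{Y_{R'}(\zeta)}\ge\frac1{Y_R(\zeta)}-\sum_{R<\|x\|\le R'}J(x)\cosh(\zeta x_i)-CR^{3\alpha-d}.
\end{equation}

Suppose that $Y_R(\zeta_0/R)\le2\chi_R$, where $\zeta_0\le1$. Put $R'=LR$ and $\zeta=\zeta_0/R'$.
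Since $\cosh(y/L)-1\le L^{-2}(\cosh y-1)$, we have $Y_R(\zeta)\le(1+L^{-2})\chi_R$. Since
$\alpha<2$,
\[
\sum_{\|x\|\le R'}J(x)\big(\cosh(\zeta x_i)-1\big)\lesssim\zeta_0^2(R')^{-\alpha}.
\]
Inserting these bounds and \eqref{eq:crit} in \eqref{eq:Y} gives
\[
\frac1{Y_{R'}(\zeta)}\ge\frac1{\chi_{R'}}
-C(R')^{-\alpha}\big(L^{\alpha-2}+L^\alpha R^{4\alpha-d}+\zeta_0^2\big).
\]
Recall that $1/\chi_{R'}\ge c_1(R')^{-\alpha}/2$. Choose $L$ large, then $R_1$ large, and then
$\zeta_0$ small. For $R\ge R_1$ the right side is then at least $1/(2\chi_{R'})$, which is the
induction step. The case $R=R_1$ holds after decreasing $\zeta_0$, by Lemma~\ref{lem:tree}, because
$\|x\|\le R_1|T|$ for every vertex $x$ of a shape $T$ of positive weight.
\end{proof}

\subsection{Location of the critical window}\label{sec:center}

\begin{prop}\label{prop:center}
As $n\to\infty$, $\ \beta^{(n)}=\beta_c\big(1+o(V^{-1/2})\big)$, $\ \mathsf u^-\to u$ and
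$\mathsf a^-\to a$.
\end{prop}

\begin{proof}
Since $\alpha<d/4$, we can fix $\eta>0$ with $(1-\eta)(d-2\alpha)>d/2$. Choose
$R\asymp n^{1-\eta}$ from the sequence in Lemma~\ref{lem:extent}. Then
$R^{2\alpha-d}=o(V^{-1/2})$. We compare two fugacities for the kernel $J_R$ on the torus.

The first is $\beta_R$. Shapes contained in $\{\|x\|<n/4\}$ have the same weight on $\bZ^d$ and on
the torus, and any two of them have the same value of $D$ on both spaces. By Lemma~\ref{lem:extent},
the other shapes in $\bZ^d$ have total weight at most
\[
\sum_{\|x\|\ge n/4}G_R(x)\lesssim R^\alpha e^{-\zeta_0n/(4R)}.
\]
By lifting, the same bound holds on the torus. The Cauchy--Schwarz inequality and
Lemma~\ref{lem:tree} now show that the values of $g$, $\chi$, $M_2$ and $U$ on the two spaces differ
by less than any power of $1/n$. So by Proposition~\ref{prop:crit}, the torus values at $\beta_R$
satisfy
\begin{gather*}
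1/\chi=\tau_R+O(R^{3\alpha-d}),\qquad \log\beta_R-\tau_Rg=\log\beta_c+O(R^{2\alpha-d}),\\
\mathsf u=u+o(1),\qquad\mathsf a=a+o(1).
\end{gather*}

The second fugacity is the $\hat\beta$ that Proposition~\ref{prop:all} provides for $(J^-,\beta^-)$.
Here $m=\tau_R-b$, so the values at $\hat\beta$ satisfy
\begin{gather*}
1/\chi=\tau_R+O(R^{3\alpha-d}),\qquad \log\hat\beta-\tau_Rg=\log\beta^{(n)}+O(R^{2\alpha-d}),\\
\mathsf u=\mathsf u^-+o(1),\qquad\mathsf a=\mathsf a^-+o(1).
\end{gather*}

For every fugacity $e^h$ between these two, monotonicity gives $1/\chi=\tau_R+O(R^{3\alpha-d})$ and
$\chi\le2R^\alpha/c_1$. The pair $(J_R,e^h)$ is thus admissible, and $\mathsf u\asymp1$. Use $g$ as
the parameter on this interval. Then
\[
\frac{d}{dg}\,\frac1\chi=-\mathsf u\qquad\text{and}\qquad
\frac{d}{dg}(h-\tau_Rg)=\frac1\chi-\tau_R .
\]
The first identity shows that $g$ varies by $O(R^{3\alpha-d})$. The second then shows that
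$h-\tau_Rg$ varies by $O(R^{6\alpha-2d})$. Hence
\[
\log\beta^{(n)}-\log\beta_c=O(R^{2\alpha-d})=o(V^{-1/2}).
\]
Finally, $\partial_h\mathsf u$ and $\partial_h\mathsf a$ are $O(\chi^2)$ by Lemma~\ref{lem:tree}, and
$dh/dg=1/\chi$. So $\mathsf u$ and $\mathsf a$ vary by $O(\chi R^{3\alpha-d})=o(1)$.
\end{proof}

\subsection{The probability that the blobs are disjoint}\label{sec:disjoint}
In the rest of the paper, $\mu$ refers to $(J^-,\beta^-)$. Put $\Lambda:=n^p$, with $p$ as in
\eqref{eq:p}.

\begin{lem}\label{lem:disjoint}
Let $N/\sqrt V\to x\in(0,\infty)$, and let $A_1,A_2,\dots$ be the points of a Poisson process with
intensity $bN\mu$. Outside an event whose probability decays faster than any power of $n$,
\[
\max_i|A_i|\le\Lambda\qquad\text{and}\qquad\pr(\cD\mid A_1,A_2,\dots)=e^{-ax^2/2}+o(1),
\]
where the $o(1)$ term is bounded by a deterministic null sequence.
\end{lem}

\begin{proof}
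Write $\nu=bN$, so that $\nu\chi=N$. By Lemma~\ref{lem:tree},
$\nu\av{|T|\mathbf 1\{|T|>\Lambda\}}\le2Ne^{-c\Lambda b^2}$, and $\Lambda b^2\asymp n^{p-2\alpha}$.
We may therefore discard the shapes larger than $\Lambda$. This changes the probabilities and means
below by less than any power of $1/n$.

Let $\varepsilon=1/\log n$. If $0\le\psi(T)\le|T|$, then Bernstein's inequality for Poisson sums gives
\begin{equation}\label{eq:bern}
\pr\Big(\Big|\sum_i\psi(A_i)-\nu\av\psi\Big|>2\varepsilon N\Big)\le2e^{-\varepsilon^2N/(3\Lambda)},
\end{equation}
and $N/\Lambda$ is of order $n^{d/2-p}$. Recall that $\varphi(T)=\sum_F\mu(F)D(T,F)\le\chi|T|$.
Apply \eqref{eq:bern} to $\psi=|T|$ and to $\psi=\varphi/\chi$. Apply it also to
$\psi=D(A_i,\cdot)/|A_i|$ and the points other than $A_i$, for every $i$. The last step is justified
by the Mecke formula and a union bound, as the expected number of points is $\nu g^-\lesssim N$.
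Outside an event of the required probability, we get $S\le2N$ and
\[
\sum_{i\ne j}D(A_i,A_j)=\sum_i\big(\nu\varphi(A_i)+O(\varepsilon N|A_i|)\big)
=\nu^2U+O(\varepsilon N^2)=N^2\big(\mathsf a^-+O(\varepsilon)\big).
\]

Fix such shapes. The translates of $A_i$ and $A_j$ meet with probability $q_{ij}=D(A_i,A_j)/V$. By
Proposition~\ref{prop:center}, $q:=\sum_{i<j}q_{ij}\to ax^2/2$. This event is independent of the
family of all such events for pairs disjoint from $\{i,j\}$. The events for $\{i,j\}$ and $\{i,l\}$
are also independent, as one sees by conditioning on the position of $A_i$. The Chen--Stein bound
\cite[Theorem~1]{AGG} therefore gives
\[
\big|\pr(\cD\mid A_1,A_2,\dots)-e^{-q}\big|\le4q\max_i\sum_{l\ne i}q_{il}\le\frac{4q\Lambda S}V\to0 .
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}
Lemma~\ref{lem:llt} applies with $\nu=bN$, since $\nu/\chi=b^2N$ is of order $n^{d/2-2\alpha}$. Here
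$\nu\chi=N$ and $\nu M_2=\mathsf u^-N/b^2$. Hence $\pr(S=N)\sim b(2\pi uN)^{-1/2}$. This is only
polynomially small, so the exceptional event in Lemma~\ref{lem:disjoint} remains negligible after
conditioning on $S=N$. Thus $\pr(\cD\mid S=N)\to e^{-ax^2/2}$. By \eqref{eq:torusglue} and
Proposition~\ref{prop:center},
\begin{equation}\label{eq:torusasym}
t_N^{(n)}\beta_c^N\sim(2\pi u)^{-1/2}N^{-3/2}e^{-ax^2/2}.
\end{equation}
Dividing by the asymptotics in Theorem~\ref{thm:Zd} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:profile}}
We first bound the weight of large trees. Fix $y\ge1$ with $ay/16\ge|\lambda|+2$, and let
$N\ge2y\sqrt V$. Split the Poisson process in \eqref{eq:torusglue} into independent parts. The first
has intensity $bN\mu/2$. The next $j=\lfloor N/(2y\sqrt V)\rfloor$ parts have intensity
$by\sqrt V\mu$ each, and there is a remainder.

On $\cD$, the shapes within each of the $j$ parts are disjoint. By Lemma~\ref{lem:disjoint}, for large
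$n$ this has probability at most $e^{-ay^2/4}$ for each part. Given all parts but the first,
Lemma~\ref{lem:llt} shows that $S=N$ has probability $O(b/\sqrt N)$. Since $j\ge N/(4y\sqrt V)$,
\begin{equation}\label{eq:tail}
t_N^{(n)}\big(\beta^{(n)}\big)^N\lesssim N^{-3/2}\exp\big(-(|\lambda|+2)N/\sqrt V\big)
\qquad\text{for }N\ge2y\sqrt V .
\end{equation}

Let $\beta$ be as in the theorem, and define $H_n(x):=V^{1/4}Nt_N^{(n)}\beta^N$ with
$N=\lceil x\sqrt V\,\rceil$. Then $V^{-1/4}\chi_n(\beta)=\int_0^\infty H_n(x)\,dx$. By
\eqref{eq:torusasym},
\[
H_n(x)\to(2\pi u)^{-1/2}x^{-1/2}e^{\lambda\sqrt a\,x-ax^2/2}.
\]
For $x\le2y$, \eqref{eq:lift} and Theorem~\ref{thm:Zd} give
$H_n(x)\lesssim x^{-1/2}e^{|\lambda|(2y+1)}$. For $x\ge2y$, \eqref{eq:tail} and
Proposition~\ref{prop:center} give $H_n(x)\lesssim x^{-1/2}e^{-x}$. Dominated convergence and a change
of variables now yield $\chi_n(\beta)\sim C_*f(\lambda)V^{1/4}$.

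It remains to show that the probability measure $G_{n,\beta}/\chi_n(\beta)$ is within $o(1)$ of
uniform in total variation. Sample a shape $T$ with probability proportional to
$|T|\beta^{|T|}w_{J^{(n)}}(T)$, and let $v,v'$ be independent uniform vertices of $T$. By translation
invariance, $v'-v$ has law $G_{n,\beta}/\chi_n(\beta)$. The convergence of $H_n$ in $L^1$ shows that
$|T|/\sqrt V$ is tight in $(0,\infty)$. So we may condition on $|T|=N$ with
$N/\sqrt V\to x\in(0,\infty)$.

By Lemma~\ref{lem:glue}, the vertex set of $T$ is then, up to translation, the union of the placed
shapes conditioned on $\{S=N\}\cap\cD$. This event is only polynomially unlikely. So by
Lemma~\ref{lem:disjoint}, all shapes have size at most $\Lambda$ with probability $1-o(1)$. In that
case $v$ and $v'$ lie in different shapes with probability at least $1-\Lambda/N=1-o(1)$.

Condition on the shapes, on which of their vertices are $v$ and $v'$, and on the positions of all
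shapes except the one that contains $v'$. The position of that shape is uniform among those that avoid
the others, and at most $\Lambda N=o(V)$ positions are excluded. Hence $v'-v$ is within $o(1)$ of
uniform in total variation. \qed

\end{document}
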